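\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rank}}

\title{The optimal codimension of a nilpotent ideal in Lie algebras with a metacyclic Frobenius group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ act on a Lie algebra $L$ of characteristic zero so that $C_L(F)$ has finite dimension $m$ and $C_L(H)$ is nilpotent of class $c$. We prove that $L$ has a nilpotent ideal of codimension at most $(|H|+1)m$ whose class is bounded in terms of $|H|$ and $c$. The bound for the codimension is attained for every such group $FH$. In positive characteristic there is no bound in terms of $m$, $|F|$, and $|H|$ alone.
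\end{abstract}

\noindent\textbf{Key words.} Frobenius group, automorphism, Lie algebra, nilpotent ideal, codimension

\section{Introduction}

A finite group $FH$ is a \emph{Frobenius group} with kernel $F$ and complement $H$ if it is a semidirect product of non-trivial subgroups $F\lhd FH$ and $H$, and no non-trivial element of $H$ commutes with a non-trivial element of $F$. In this paper $F$ is cyclic, which forces $H$ to be cyclic too.

The study of Frobenius groups of automorphisms was prompted by Mazurov's problem 17.72 in the Kourovka Notebook. Let $FH$ act on a Lie algebra $L$, and let $C_L(H)$ be nilpotent of class $c$. Khukhro, Makarenko, and Shumyatsky \cite{KMS} proved that if $C_L(F)=0$, then $L$ is nilpotent of class bounded in terms of $|H|$ and $c$. Iusa \cite{Iusa} showed that the dependence on $|H|$ cannot be removed.

Makarenko and Khukhro \cite{MK} treated the case where $C_L(F)$ has finite dimension $m$. They found a nilpotent subalgebra whose class is bounded in terms of $|H|$ and $c$ and whose codimension is bounded by an unspecified function of $m$, $|F|$, $|H|$, and $c$. Their assumption that the characteristic does not divide $|H|$ was removed in \cite{KM13}.

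We determine the best possible bound for the codimension in characteristic zero. It is linear in $m$, it depends neither on $|F|$ nor on $c$, and it is achieved by an ideal.

\begin{theorem}\label{main}
Let a Frobenius group $FH$ with cyclic kernel $F$ of order $n$ and complement $H$ of order $q$ act by automorphisms on a Lie algebra $L$ of characteristic zero and of any dimension. Assume that $\dim C_L(F)=m$ is finite and that $C_L(H)$ is nilpotent of class at most $c$. Then $L$ has a characteristic nilpotent ideal $I$ such that
$$\dim L/I\le (q+1)m$$
and the class of $I$ is bounded in terms of $q$ and $c$ only. If $L$ is soluble, then $(q+1)m$ can be replaced by $3m$.
\end{theorem}

For every group $FH$, direct sums of copies of $\mathfrak{sl}_q$ attain the bound $(q+1)m$ (Example~\ref{ex0}). The hypothesis on the characteristic is necessary: in any characteristic $p>0$, even the codimension of a nilpotent subalgebra cannot be bounded in terms of $m$, $n$, and $q$ (Example~\ref{exp}). We do not know whether a bound of the form $C(q,c)m$ holds in characteristic $p$. Our bound for the class is obtained using ultraproducts and is not explicit.

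The proof in \cite{MK} uses Khukhro's graded centralizers \cite{Kh}. Each tuple of representatives in that method may cost $m$ in codimension, and the number of representatives grows with $m$ and $n$. We retain the combinatorial consequence of \cite{KMS} found in \cite{MK} and a version of the collecting process, but replace the representatives by orthogonal projections in a space of multilinear maps. This yields an ideal of codimension at most $C(q,c)m$. For soluble $L$ we then show that a codimension greater than $3m$ can be multiplied by $89/90$ at the price of a bounded increase of the class. The factor $q+1$ comes from the semisimple quotient.

Notation and auxiliary facts are collected in \S\,2. The combinatorial part of the argument is in \S\,3, and the linear bound is proved in \S\,4. The tools for decreasing the codimension are prepared in \S\,5 and \S\,6. Theorem~\ref{main} and the examples are in \S\,7, and an application to groups is in \S\,8.

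\section{Preliminaries}

A quantity is \emph{$(q,c)$-bounded} if it has an upper bound depending only on $q$ and $c$. Commutators $[x_1,\dots,x_j]$ are left-normed, and $\gamma_j(L)$ is the $j$th term of the lower central series. An ideal is \emph{characteristic} if it is invariant under all derivations and all semilinear automorphisms. This property is transitive. It also passes to preimages from a quotient by a characteristic ideal.

A characteristic ideal of $L\otimes\overline{\F}$ is Galois-invariant, so it comes from a characteristic ideal of $L$. Hence, until Theorem~\ref{main} is proved, \emph{the ground field $\F$ is algebraically closed of characteristic zero}. Actions of $FH$ need not be faithful. Fixed points of a finite group in a quotient are images of fixed points, so the hypotheses of the theorem are inherited by invariant sections.

We write automorphisms on the left. Let $F=\langle\varphi\rangle$, $H=\langle h\rangle$, and $h^{-1}\varphi h=\varphi^r$. The numbers $r^\alpha-1$, $0<\alpha<q$, are invertible modulo $n$. Thus every prime divisor of $n$ exceeds $q$. Fix a primitive $n$th root of unity $\omega$. For an $FH$-module $V$ and $a\in\Z/n\Z$, let $V_a$ be the $\omega^a$-eigenspace of $\varphi$; its elements are \emph{homogeneous of degree $a$}. Then
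$$hV_a=V_{ra},\qquad C_V(F)=V_0,\qquad [V,F]=(\varphi-1)V=\bigoplus_{a\ne0}V_a .$$
For $j\in\Z$ put $H_j=\varphi^jH\varphi^{-j}$.

\begin{lemma}\label{frob}
{\rm(a)} If $0<|i-j|\le q$, then the commutator of any non-trivial elements of $H_i$ and $H_j$ generates $F$.

{\rm(b)} For every $i$ we have $[V,F]\subseteq\sum_{j=i+1}^{i+q}C_V(H_j)$.
\end{lemma}

\begin{proof}
(a) Identify $FH$ with a group of affine maps of $\Z/n\Z$ in which $H_j$ is the stabilizer of $j$. The commutator is the translation by a unit multiple of $(r^\alpha-1)(r^\beta-1)(i-j)$, where $0<\alpha,\beta<q$. This number is a unit.

(b) If $x\in V_a$, $a\ne0$, then $\sum_{\alpha=0}^{q-1}\omega^{jr^\alpha a}h^\alpha x\in C_V(H_j)$. The numbers $\omega^{r^\alpha a}$ are distinct, so we recover $x$ by inverting a Vandermonde matrix.
\end{proof}

The next lemma is standard; we use it in the manner of Duflo and Vergne~\cite{DV}.

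\begin{lemma}\label{generic}
Let $\beta:X\times Y\to Z$ be bilinear with $\dim Z<\infty$. Choose $y_0$ for which $\beta(\cdot,y_0)$ has maximum rank, and let $X'$ be its kernel. Then $\beta(X',Y)\subseteq\beta(X,y_0)$.
\end{lemma}

\begin{proof}
If $x\in X'$ and $\beta(x,y)\notin\beta(X,y_0)$, then $\beta(\cdot,y_0+ty)$ has greater rank for all but finitely many $t\in\F$.
\end{proof}

\begin{definition}
Assign real numbers $u_i$, with finitely many distinct values, to the vectors $e_i$ of a basis of a vector space. Put $u(\sum c_ie_i)=\max\{u_i\mid c_i\ne0\}$ and $u(0)=-\infty$. We call $u$ a \emph{weight function} and the basis \emph{adapted} to $u$.
\end{definition}

Two finite chains of subspaces are always split by a common basis. So two weight functions have a common adapted basis, on which they can be averaged. Following Kempf \cite{Kempf}, we use this to obtain canonical subspaces by minimizing strictly convex functions. Invariant ideals with multilinear identities were studied in \cite{KM08}, and the optimization below is close to Derksen's \cite{Der}.

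\begin{lemma}\label{inv}
Let $W$ be a subspace of finite codimension $d$ in a Lie algebra $L$, and let $1\le s\le j$. Suppose that $[x_1,\dots,x_j]=0$ whenever fewer than $s$ of the $x_i$ lie outside $W$. Then $L$ has a characteristic ideal $I$ with $\gamma_j(I)=0$ and $\dim L/I\le jd/s$.
\end{lemma}

\begin{proof}
We work in the Lie algebra $L((t))$ over $\F((t))$. Call a weight function \emph{feasible} if all $u_i\ge0$, only finitely many $u_i$ are non-zero, and
$$[x_1,\dots,x_j]\ne0\quad\Longrightarrow\quad u(x_1)+\dots+u(x_j)\ge1.$$
It suffices to check this on an adapted basis. Fix $\eta>0$ and define the cost of $u$ to be $\sum_i(u_i+\eta u_i^2)$. The weight function with values $0$ on $W((t))$ and $1/s$ outside is feasible, of cost at most $(1+\eta)d/s$.

Given a feasible function, minimize the cost by varying its non-zero weights on a fixed adapted basis. At the minimum all $u_i\le1$. For small $\delta>0$, replacing each positive $u_i$ by $(u_i-\delta)/(1-j\delta)$ preserves feasibility. Differentiating at $\delta=0$ gives $\sum_{u_i>0}(1+2\eta u_i)(ju_i-1)\ge0$, whence
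\begin{equation}\label{supp}
\#\{i\mid u_i>0\}\le j(1+2\eta)\operatorname{cost}(u).
\end{equation}
Thus the infimum of all costs is approached by functions with boundedly many non-zero weights. For these only finitely many systems of linear inequalities occur, so the infimum is attained. By averaging, the minimizing function $u$ is unique.

Let $U=\{x\mid u(x)\le0\}$. Commutators of weight $j$ vanish on $U$. By \eqref{supp} the codimension of $U$ is at most $(1+2\eta)(1+\eta)jd/s$. Being an integer, it is at most $jd/s$ if $\eta$ is small. By uniqueness, $U$ is invariant under all semilinear automorphisms of $L((t))$.

Let $I$ consist of the constant terms of the elements of $U\cap L[[t]]$. Then $\gamma_j(I)=0$, and $I$ is invariant under semilinear automorphisms of $L$. Elements of $L$ independent modulo $I$ are independent modulo $U$, since a relation can be scaled to have coefficients in $\F[[t]]$, not all divisible by $t$. Hence $\dim L/I\le jd/s$. Finally, if $D$ is a derivation of $L$, then $t^{-1}(\exp(tD)-1)$ preserves $U\cap L[[t]]$, so $DI\subseteq I$. In particular, $I$ is an ideal.
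\end{proof}

\section{Combinatorial lemmas}

\begin{theorem}[{\cite[Theorem 5.6]{KMS}}]\label{kms}
There is $f=f(q,c)\ge2$ such that $\gamma_f(L)=0$ whenever $FH$ acts on a Lie algebra $L$ with $C_L(F)=0$ and $\gamma_{c+1}(C_L(H))=0$.
\end{theorem}

The \emph{type} of a tuple $(a_1,\dots,a_l)$ of elements of $\Z/n\Z$ is the set of all arrays $\varepsilon_{i\alpha}\in\{0,\pm1\}$, $1\le i\le l$, $0\le\alpha<q$, such that $\sum\varepsilon_{i\alpha}r^\alpha a_i=0$. The number of types is bounded in terms of $l$ and $q$. The following is \cite[Theorem~3.2]{MK}, supplemented by uniformity of the coefficients.

\begin{lemma}\label{types}
Let $FH$ act on a complex Lie algebra $L$ with $\gamma_{c+1}(C_L(H))=0$, and let $x_i\in L_{a_i}$. Then $[x_1,\dots,x_f]$ is a linear combination of multilinear commutators in $h^{\alpha_1}x_1,\dots,h^{\alpha_f}x_f$, for various $\alpha_i$, each having a subcommutator of degree $0$ (possibly of weight $1$). The formal expression depends only on $q$, $c$, and the type of $(a_1,\dots,a_f)$.
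\end{lemma}

\begin{proof}
Let $K$ be the free Lie algebra on generators $y_{i\alpha}$, where $1\le i\le f$ and $\alpha\in\Z/q\Z$. Give $y_{i\alpha}$ the degree $r^\alpha a_i$ and put $hy_{i\alpha}=y_{i,\alpha+1}$. This defines an action of $FH$. Let $J_1$ be the ideal generated by $K_0$, and $J_2$ the ideal generated by the homogeneous components of the elements of $\gamma_{c+1}(C_K(H))$. Theorem~\ref{kms} gives $[y_{10},\dots,y_{f0}]\in J_1+J_2$.

Both ideals are graded by the numbers of entries from each of the $f$ orbits of generators. Consider their parts with exactly one entry from each orbit. The part of $J_1$ is spanned by commutators of the required form. The part of $J_2$ is spanned by the homogeneous components of elements
$$\Bigl[\sum_\alpha h^\alpha u_0,\dots,\sum_\alpha h^\alpha u_c,\,y,\dots,y'\Bigr],$$
where the $u_i$ are commutators in the generators and $y,\dots,y'$ are generators. The type determines which subcommutators have degree $0$ and which commutators have equal degrees. So both subspaces depend only on the type. It remains to apply the homomorphism $y_{i\alpha}\mapsto h^\alpha x_i$, which kills $J_2$.
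\end{proof}

In the rest of this section all commutators are multilinear in free variables. The \emph{support} of a commutator is the set of its variables. We are given a family, possibly empty, of pairwise disjoint sets of variables, each with at least two elements. These sets are called \emph{blocks}.

\begin{lemma}\label{collect}
Every commutator of weight $t2^t$ is a linear combination of commutators each having a subcommutator $[b_1,\dots,b_t]$ of one of two kinds:
\begin{itemize}
\item[\rm(i)] its support contains no block;
\item[\rm(ii)] the support of no $b_j$ contains a block, and there are blocks $M_1,\dots,M_t$ such that $M_j$ has exactly one variable in $b_j$ and none in $b_1,\dots,b_{j-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that there are fewer than $t$ blocks. A commutator involving $x$ and $z$ is a linear combination of commutators $[u,v]$ with $x$ in $u$ and $z$ in $v$. To see this, pass to left-normed commutators beginning with $x$ and distribute the entries following $z$ by the Leibniz rule. Choose $x,z$ in one block and continue inside the longer of $u,v$. After fewer than $t$ steps each summand has a subcommutator of weight at least $t$ whose support contains no block. Expanding it into left-normed commutators gives (i).

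Suppose that there are at least $t$ blocks. We can assume that the commutator is left-normed and begins with a variable from a block. Let $M_1,\dots,M_t$ be the first $t$ blocks in order of appearance, and let $y_j$ be the leftmost variable from $M_j$. For $j=2,\dots,t$ in turn, move $y_j$ to the $j$th place using
$$[u,z,y]=[u,y,z]+[u,[z,y]];$$
in the second summand continue by moving $[z,y]$. The resulting $j$th entry $b_j$ involves $y_j$ and some variables that originally preceded $y_j$, other than $y_1,\dots,y_{j-1}$. This gives (ii).
\end{proof}

\begin{definition}
A set of variables \emph{splits} a block if it meets the block but does not contain it. A set is \emph{admissible} if it contains a block and splits at most one block.
\end{definition}

From now on $N=t2^t$, where $t=f2^f$. This number is $(q,c)$-bounded.

\begin{proposition}\label{comb}
For any family of blocks, every commutator of weight $N$ is a linear combination of commutators each having a subcommutator $[w_1,\dots,w_f]$ such that no union of supports of some of the $w_i$ is admissible.
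\end{proposition}

\begin{proof}
Apply Lemma~\ref{collect}. In case (i) take $[b_1,\dots,b_f]$. In case (ii), for $S\subseteq\{1,\dots,t\}$ let $U_S$ be the union of the supports of the $b_j$, $j\in S$. Let $\mathcal A$ be the family of those $S$ for which $U_S$ is admissible. All its members have at least two elements. For every non-empty $S$,
\begin{equation}\label{one}
|U_S\cap M_{\max S}|=1.
\end{equation}
Hence, if $S\in\mathcal A$, then $M_i\subseteq U_S$ for all $i\in S$ other than $\max S$.

We claim that intersecting sets $S,S'\in\mathcal A$ are nested. Let $\max S\le\max S'$ and put $i=\max(S\cap S')$. If $i<\max S$, then $M_i\subseteq U_{S\cap S'}$, contrary to \eqref{one}. So $\max S\in S'$. Suppose that $S\setminus S'$ is non-empty, with maximum $l$. Then $M_l\subseteq U_S$, and exactly one variable of $M_l$ lies in $U_{S\setminus S'}$. Thus $U_{S'}$ splits $M_l$ as well as $M_{\max S'}$, a contradiction. Hence $S\subseteq S'$.

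In particular, the minimal members of $\mathcal A$ are disjoint. Regard the $b_j$ as variables and these minimal members as blocks, and apply Lemma~\ref{collect} with $f$ in place of $t$. We obtain subcommutators $[w_1,\dots,w_f]$ in which every non-empty union of supports either contains no new block or splits a new block. But a member of $\mathcal A$ contains a minimal member and, by the claim, splits none.
\end{proof}

\section{A linear bound for the codimension}

\begin{proposition}\label{linear}
Under the hypotheses of Theorem~\ref{main}, $L$ has a characteristic ideal $I$ with $\gamma_N(I)=0$ and $\dim L/I\le Cm$, where $C$ depends only on $q$ and $c$.
\end{proposition}

The proof compares decompositions of a tensor along different partitions of its arguments; for related results see \cite{Karam}. We begin with two lemmas on finite-dimensional Hermitian spaces. The first is an argument of Kempf--Ness type \cite{KN}. Multilinear maps carry the Hilbert--Schmidt norm, and $TP^{(i)}$ denotes $T$ with the operator $P$ applied to its $i$th argument.

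\begin{lemma}\label{metric}
Let $V,E$ be unitary $FH$-modules, let $T:V^{\otimes N}\to E$ be equivariant, and let $\lambda>0$. Suppose that $T$ does not vanish on $W^{\otimes N}$ for any subspace $W$ of codimension at most $N\lambda$. Then $V$ has an invariant inner product such that
$$\|TP^{(i)}\|^2\le\lambda^{-1}\|T\|^2\rk P$$
for all $i$ and all orthogonal projections $P$ of $V$.
\end{lemma}

\begin{proof}
Consider $\Phi(g)=\|Tg^{\otimes N}\|\,|\det g|^{-1/\lambda}$ on the invertible contractions $g$ of $V$ commuting with $FH$. Suppose that its infimum is not attained. Then there is a sequence with $\Phi(g)$ bounded and $\det g\to0$. Choose orthonormal bases with $ge_i'=e^{-su_i}e_i$, where $u_i\ge0$, $\sum u_i=1$, and $s\to\infty$. We have
$$\|T(e_{i_1},\dots,e_{i_N})\|\le\Phi(g)\exp\bigl(s(u_{i_1}+\dots+u_{i_N}-1/\lambda)\bigr).$$
Pass to a subsequence on which the $e_i$ and $u_i$ converge. In the limit $T$ vanishes on the span of the $e_i$ with $u_i<1/(N\lambda)$. This span has codimension at most $N\lambda$, a contradiction.

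So $\Phi$ has a minimum at some $g_0$. Change the inner product to $\langle g_0^{-1}x,g_0^{-1}y\rangle$. The variations $g_0e^{-sP}$, $s\ge0$, are still contractions. Differentiating along them, we obtain in the new inner product
$$\sum_i\|TP^{(i)}\|^2\le\lambda^{-1}\|T\|^2\rk P$$
for all orthogonal projections $P$ commuting with $FH$. For an arbitrary orthogonal projection the left side equals $\tr(\rho P)$, where $\rho$ is a positive semidefinite operator commuting with $FH$. The spectral projections of $\rho$ give $\rho\le\lambda^{-1}\|T\|^2$, as required.
\end{proof}

The second lemma is a form of an inequality of Lin, Kim, and Hsieh \cite[Lemma~1]{LKH}. Here norms are operator norms and $\tr_Y$ is the partial trace.

\begin{lemma}\label{lkh}
If $S$ acts on $X\otimes Y$ and $S'$ acts on $Y\otimes Z$, then on $X\otimes Y\otimes Z$
$$\|SS'\|^2\le\|\tr_Y(S^*S)\|\,\|\tr_Y(S'S'^*)\|.$$
\end{lemma}

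\begin{proof}
Write operators and vectors in components with respect to an orthonormal basis of $Y$. The operators $S_{ij}$ on $X$ commute with the operators $S'_{jl}$ on $Z$, so
$$\langle SS'v,w\rangle=\sum_{i,j,l}\langle S_{ij}v_l,(S'_{jl})^*w_i\rangle.$$
Apply the Cauchy--Schwarz inequality and the formulae $\sum S_{ij}^*S_{ij}=\tr_Y(S^*S)$ and $\sum S'_{jl}(S'_{jl})^*=\tr_Y(S'S'^*)$.
\end{proof}

\begin{lemma}\label{local}
There is $C_0=C_0(q,c)$ with the following property. If $L$ is a complex Lie algebra as in Theorem~\ref{main}, then every finite-dimensional $FH$-invariant subspace $V$ has a subspace of codimension at most $C_0m$ on which all commutators of weight $N$ vanish.
\end{lemma}

\begin{proof}
Otherwise for every positive integer $\nu$ there is a counterexample $V_\nu\subseteq L_\nu$ to the constant $N\nu$. The groups may vary with $\nu$, while $q$ and $c$ are fixed. We have $m_\nu\ge1$ by Theorem~\ref{kms}.

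Let $E_\nu$ be the span of the commutators of weight $N$ in elements of $V_\nu$. Each of the finitely many multilinear commutators $\tau$ of weight $N$ defines a tensor $T_{\tau,\nu}\in(V_\nu^*)^{\otimes N}\otimes E_\nu$. Choose invariant inner products by applying Lemma~\ref{metric} with $\lambda=\nu m_\nu$ to the direct sum of these maps. Rescale the one on $E_\nu$ so that $\sum_\tau\|T_{\tau,\nu}\|^2=1$.

Let $\mathcal H$ be the Hilbert ultraproduct of the spaces $(V_\nu^*)^{\otimes N}\otimes E_\nu$ along a non-principal ultrafilter. We obtain vectors $T_\tau\in\mathcal H$, not all zero.

\smallskip
\textbf{Step 1: projections.} Let $A\subseteq\{1,\dots,N\}$ be non-empty. A \emph{small projection on $A$} is the operator on $\mathcal H$ defined by a sequence of orthogonal projections of rank $O(m_\nu)$ on the tensor product of the factors indexed by $A$. Small projections on $A$ form a directed set. Let $\Pi_A$ be their supremum, which is also their strong limit. By the choice of the inner products,
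\begin{equation}\label{single}
\Pi_{\{i\}}T_\tau=0\quad\text{for all }i,\tau.
\end{equation}

A bounded sequence of operators acting only on the factors in $A$, or only on those outside $A$, preserves $\im\Pi_A$. So does its adjoint, and therefore it commutes with $\Pi_A$. Consequently $\Pi_A$ commutes with $\Pi_B$ if $A$ and $B$ are nested or disjoint. It also commutes with every sequence of operators $U_1\otimes\dots\otimes U_N$ with unitary $U_i$.

\smallskip
\textbf{Step 2: use of the automorphisms.} Suppose that $\tau$ has a subcommutator $[w_1,\dots,w_f]$. We claim that
\begin{equation}\label{cuts}
T_\tau\in\sum_A\im\Pi_A,
\end{equation}
where $A$ runs over the non-empty unions of supports of the $w_i$.

For an array $\varepsilon$, let $X_\varepsilon$ be the projection that retains the values of a multilinear map on homogeneous arguments whose degrees satisfy $\sum\varepsilon_{i\alpha}r^\alpha a_i=0$. For each $\nu$ it is the average of the powers of a tensor product $U_\nu$ of powers of $\varphi$. Given $\psi\in\im\Pi_A$ and $\chi\perp\im\Pi_A$, choose $l_\nu$ with
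$$|\langle X_{\varepsilon}\psi_\nu,\chi_\nu\rangle|\le|\langle U_\nu^{l_\nu}\psi_\nu,\chi_\nu\rangle|.$$
The right side has limit $0$ by Step 1. Thus $X_\varepsilon$ preserves $\im\Pi_A$. So does the projection $Y_\theta$ retaining the arguments whose degrees have a given type $\theta$, since it is a product of operators $X_\varepsilon$ and $1-X_\varepsilon$.

The type $\theta$ determines the type of the degrees of $w_1,\dots,w_f$. By Lemma~\ref{types}, $Y_\theta T_\tau$ is a linear combination, with coefficients independent of $\nu$, of vectors $Y_\theta T'$. Here $T'$ is a commutator of weight $N$ with powers of $h$ applied to its arguments and with the projection $L\to L_0$ applied to one subcommutator, whose support is one of the sets $A$. We have $\|T'\|\le1$. The arguments in $A$ enter $T'$ only through a multilinear map into a space of dimension $m_\nu$, so $T'$ is fixed by a small projection on $A$. Summation over $\theta$ proves \eqref{cuts}.

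\smallskip
\textbf{Step 3: orthogonality.} If neither of $A,B$ contains the other, then
\begin{equation}\label{orth}
\im\bigl(\Pi_A(1-\Pi_{A\setminus B})\bigr)\ \perp\ \im\bigl(\Pi_B(1-\Pi_{B\setminus A})\bigr).
\end{equation}
For disjoint sets both spaces are zero. Otherwise let $\psi,\chi$ be unit vectors in these spaces, and let $\delta>0$. Choose small projections $P$ on $A$ and $Q$ on $B$ with $\|P\psi-\psi\|<\delta$ and $\|Q\chi-\chi\|<\delta$.

For each $\nu$, let $P',Q'$ be the spectral projections of $\tr_{A\cap B}P$ and $\tr_{A\cap B}Q$ for the eigenvalues greater than $\delta$. Their ranks are at most $\delta^{-1}\rk P$ and $\delta^{-1}\rk Q$. So they define small projections on $A\setminus B$ and $B\setminus A$, and $P'\psi=Q'\chi=0$. Lemma~\ref{lkh} with $S=P(1-P')$ and $S'=(1-Q')Q$ gives
$$|\langle(1-P')P\psi,\,(1-Q')Q\chi\rangle|\le\delta.$$
Hence $|\langle\psi,\chi\rangle|\le3\delta$, which proves \eqref{orth}.

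\smallskip
\textbf{Step 4: blocks.} Define the projections
$$\Delta_A=\Pi_A\Bigl(1-\bigvee_{\emptyset\ne B\subsetneq A}\Pi_B\Bigr).$$
They commute for disjoint sets. For distinct intersecting sets they are orthogonal: by definition if the sets are nested, and by \eqref{orth} otherwise. So all the $\Delta_A$ commute, and there is a family $\pi$ of sets such that the projection
$$\Delta=\prod_{A\in\pi}\Delta_A\prod_{A\notin\pi}(1-\Delta_A)$$
does not annihilate all the $T_\tau$. The members of $\pi$ are disjoint, and by \eqref{single} none is a singleton. We take them as blocks.

We claim that $\Pi_A\Delta=0$ if $A$ is not admissible. If $A$ contains no block, this follows by induction on $|A|$ from $\Delta_A\Delta=0$. Suppose that $A$ splits two blocks $M$ and $M'$. Let $v\in\im\Delta$ and $w=\Pi_Av$. Since $\Pi_Mv=v$ and $\Pi_{M\setminus A}v=0$, relation \eqref{orth} for $A$ and $M$ gives $\Pi_{A\setminus M}w=w$. Similarly, $\Pi_{A\setminus M'}w=w$. Moreover,
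$$\Pi_{A\cap M}w=\Pi_A\Pi_{A\cap M}v=0,$$
and likewise $\Pi_{A\cap M'}w=0$. The two differences of the sets $A\setminus M$ and $A\setminus M'$ are $A\cap M'$ and $A\cap M$. So \eqref{orth} for these sets gives $w\perp w$, proving the claim.

Taking adjoints, we have $\Delta\Pi_A=0$ for all non-admissible $A$. Proposition~\ref{comb} and \eqref{cuts} now give $\Delta T_\tau=0$ for every $\tau$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
Let $V\subseteq L$ be finite-dimensional and $FH$-invariant. The subalgebra generated by $V$, together with $V$ and the action, is defined over a countable algebraically closed subfield, which embeds in $\C$. By Lemma~\ref{local} and the Nullstellensatz, $V$ has a subspace $W_V$ of codimension at most $C_0m$ on which commutators of weight $N$ vanish.

Take an ultrafilter on the set of all $V$ that contains each set $\{V\mid V\supseteq V'\}$, and let $\mathbb K$ be the corresponding ultrapower of $\F$. The ultraproduct of the $V$ contains $L\otimes\mathbb K$. The ultraproduct of the $W_V$ meets $L\otimes\mathbb K$ in a subspace $U$ of codimension at most $C_0m$.

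Since $\F$ is algebraically closed, $\mathbb K$ has a valuation ring $O\supseteq\F$ with residue field $\F$. Let $W$ be the image of $U\cap(L\otimes O)$ in $L$. By scaling relations as in Lemma~\ref{inv}, $W$ has codimension at most $C_0m$. Commutators of weight $N$ vanish on $W$, so Lemma~\ref{inv} with $j=N$ and $s=1$ completes the proof.
\end{proof}

\section{Large ideals of bounded class}

No group action is involved in this section.

\begin{proposition}\label{large}
A nilpotent Lie algebra $G$ of finite dimension $d$ has a characteristic ideal of class less than $10^6$ and of dimension at least $2d/5$.
\end{proposition}

First let $G$ be complex and non-abelian, with a Hermitian inner product and an orthonormal basis $e_i$. Put
$$A_i=\ad e_i,\qquad P=\sum A_iA_i^*,\qquad Q=\sum A_i^*A_i,\qquad M=P-2Q.$$
The operators $P,Q,M$ do not depend on the orthonormal basis. Up to a scalar, $M$ is the moment map used by Lauret \cite{Lauret} in the study of nilmanifolds.

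\begin{lemma}\label{ricci}
We have $(\tr M)^2\le\frac{8}{15}\,d\,\tr M^2$.
\end{lemma}

\begin{proof}
For the Hilbert--Schmidt product, $\langle\ad x,\ad y\rangle=\langle Qx,y\rangle$. Hence $\sum\|[A_i,A_j]\|^2=\tr PQ$. Direct expansion of the same sum gives $2\tr PQ-2\kappa$, where $\kappa=\operatorname{Re}\sum\tr(A_i^*A_j^*A_iA_j)$. So $2\kappa=\tr PQ$.

Consider the arrays of operators
$$X_{ij}=[A_i^*,A_j],\qquad U_{ij}=\ad(A_i^*e_j),\qquad U'_{ij}=U_{ji}^*.$$
We have
\begin{gather*}
\|X\|^2=\tr P^2+\tr Q^2-2\kappa,\qquad \|U\|^2=\|U'\|^2=\tr Q^2,\\
\langle X,U\rangle=\sum_{i,j}\langle A_j,[A_i,U_{ij}]\rangle=\sum_j\langle A_j,\ad(Pe_j)\rangle=\tr PQ.
\end{gather*}
Since $X_{ji}^*=X_{ij}$, also $\langle X,U'\rangle=\tr PQ$. Since the Killing form of $G$ vanishes, $\langle U,U'\rangle=0$. Therefore
$$0\le\bigl\|X-\tfrac34(U+U')\bigr\|^2=\tr P^2-4\tr PQ+\tfrac{17}8\tr Q^2=\tr M^2-\tfrac{15}8\tr Q^2.$$
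Finally, $\tr M=-\tr Q$ and $(\tr Q)^2\le d\tr Q^2$.
\end{proof}

\begin{lemma}\label{weights}
Every nilpotent Lie algebra $G$ of dimension $d$ has a weight function $u$ such that
$$u([x,y])\le u(x)+u(y)\quad\text{for all }x,y,\qquad \sum_i(u_i+1)^2\le 8d/15.$$
\end{lemma}

\begin{proof}
For abelian $G$ take all $u_i=-1$. Let $G$ be non-abelian. For given $u_i$, the first condition asks for a basis in which certain structure constants vanish. So by the Nullstellensatz we can assume that $\F=\C$.

Deform the inner product by the equation
$$\frac{d}{ds}\langle x,y\rangle_s=-2\langle Y_sx,y\rangle_s,\qquad Y_s=1-\frac{\tr M_s}{\tr M_s^2}\,M_s.$$
The squared norm $\sum\|[e_i,e_j]\|^2$ of the bracket has derivative $-2\tr(Y_sM_s)=0$, so it is constant.

The Hermitian inner products form the complete symmetric space $GL_d(\C)/U(d)$, in which the tangent vector $-2\langle Y\cdot,\cdot\rangle$ has length $(\tr Y^2)^{1/2}$. By Lemma~\ref{ricci} the path $e^{2s}\langle\cdot,\cdot\rangle_s$ has speed at most $(8d/15)^{1/2}$. Hence it exists for all $s\ge0$.

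Take a basis $e_i$ that is orthonormal at time $0$ and orthogonal at time $s>0$, and write $\|e_i\|_s=e^{su_i}$. The distance between the ends of the path is $s(\sum(u_i+1)^2)^{1/2}$, so $\sum(u_i+1)^2\le8d/15$. If $c_{ij}^l$ are the structure constants in this basis, then the numbers $c_{ij}^le^{s(u_l-u_i-u_j)}$ are bounded. Let $s\to\infty$ along a sequence on which the $e_i$ and $u_i$ converge. In the limit $c_{ij}^l=0$ whenever $u_l>u_i+u_j$.
\end{proof}

\begin{lemma}\label{tail}
If $A$ is a Lie algebra and $J=\gamma_j(A)$ is finite-dimensional, then $A$ has a subalgebra $S$ of codimension at most $\dim J$ with $\gamma_{2j}(S)=0$.
\end{lemma}

\begin{proof}
Choose $\xi$ in the $A$-module $J^*$ with $\dim A\xi$ maximal, and put $S=\{s\in A\mid s\xi=0\}$. This is a subalgebra of codimension at most $\dim J$. Lemma~\ref{generic} gives $SJ^*\subseteq A\xi$. Since $s(a\xi)=[s,a]\xi$ for $s\in S$, a product of $j$ elements of $S$ maps $J^*$ into $J\xi$. For $y\in J$ and $s\in S\cap J$ we have $(y\xi)(s)=-(s\xi)(y)=0$. By duality, any product of $j$ elements of $S$ annihilates $S\cap J$, which contains $\gamma_j(S)$.
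\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}]
Among the weight functions with $u([x,y])\le u(x)+u(y)$, minimize $\sum(u_i+1)^2$. The minimum is attained, since only finitely many systems of linear inequalities occur. By averaging, the minimizing function is unique. So its subspaces $\{x\mid u(x)\le\lambda\}$ are invariant under semilinear automorphisms. They are also invariant under derivations, which form the Lie algebra of the automorphism group.

By Lemma~\ref{weights} the characteristic ideal $A=\{x\mid u(x)\le-1/50\}$ has codimension at most $\frac8{15}(\frac{50}{49})^2d\le0.56d$. For $j=5\cdot10^5$ we have $\gamma_j(A)\subseteq\{x\mid u(x)\le-10^4\}$, and the latter space has dimension at most $10^{-8}d$. By Lemmas~\ref{tail} and~\ref{inv}, $A$ has a characteristic ideal of class less than $10^6$ and of codimension at most $0.01d$. Its dimension is at least $0.43d$.
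\end{proof}

\section{Nilpotent actions on modules}

In this section $A$ is a nilpotent Lie algebra of class at most $k$, and $V$ is an $A$-module of any dimension. The group $FH$ acts on $A$ by automorphisms and on $V$ linearly, with $g(xv)=g(x)g(v)$. We assume that
\begin{equation}\label{mod}
z^c\,C_V(H)=0\quad\text{for all }z\in C_A(H).
\end{equation}
No restriction is imposed on the fixed points of $F$.

\begin{definition}
An element of $A$ has \emph{width at most $s$} if it is a sum of at most $s$ commutators $[x,y_1,\dots,y_l]$ with $x\in[A,F]$, $y_i\in A$, and $l\ge0$. A subspace has width at most $s$ if all its elements do.
\end{definition}

\begin{lemma}\label{nil}
There is $e=e(q,c,k,s)$ such that $u^eV=0$ for every $u\in A$ of width at most $s$.
\end{lemma}

\begin{proof}
Otherwise take an ultraproduct of counterexamples for $e=1,2,\dots$, including the fields and the groups, and keep the same notation. Then $u$ acts non-nilpotently on $V$ and lies in the ideal of $A$ generated by $(\varphi-1)A$. Condition \eqref{mod} holds for all $H_j$, $j\in\Z$. Lemma~\ref{frob}(b) remains true for $(\varphi-1)A$, and $(\psi-1)A=(\varphi-1)A$ for every commutator $\psi$ as in Lemma~\ref{frob}(a).

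Let $R$ be the unital associative algebra of operators on $V$ generated by $A$. Any finite subset of $R$ lies in the image of the enveloping algebra of a finite-dimensional nilpotent subalgebra. In characteristic zero all prime ideals of such an enveloping algebra are completely prime \cite[Theorem~3.7.2]{Dix}. Hence the nilpotent elements of $R$ form an ideal. A ring without non-zero nilpotent elements is a subdirect product of domains \cite[Theorem~12.7]{Lam}. So there is a homomorphism $\theta$ of $R$ onto a domain with $\theta(u)\ne0$. Let $K$ be the kernel of the induced map on $A$. It is an ideal of $A$, so for a contradiction it suffices to show that $(\varphi-1)A\subseteq K$.

We first prove that for every $j$
\begin{equation}\label{dich}
C_A(H_j)\subseteq K\quad\text{or}\quad(g-1)A\subseteq K\text{ for some }1\ne g\in H_j.
\end{equation}
The argument imitates Artin's proof of the independence of characters. Suppose that \eqref{dich} fails, and take $z\in C_A(H_j)\setminus K$. By \eqref{mod} we have a relation between operators on $V$,
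$$\sum_{g\in H_j}z_g\,g=0,\qquad z_g\in R,\quad\theta(z_1)\ne0,$$
namely the one with all $z_g=z^c$.

Fix $1\ne g_0\in H_j$. As $(g_0-1)A\not\subseteq K$, there is $x\in A\setminus K$ with $g_0(x)=\zeta x$ and $\zeta\ne1$. Multiply the relation by $\zeta x$ on the left, and subtract its product by $x$ on the right. The coefficients become $\zeta xz_g-z_g\,g(x)$. In particular, zero coefficients stay zero, and
$$z_{g_0}\mapsto\zeta[x,z_{g_0}],\qquad z_1\mapsto(\zeta-1)xz_1+[x,z_1].$$
The first map is locally nilpotent on $R$, since $A$ is nilpotent. The second is injective on $\theta(R)$. Indeed, if it kills $w$, then $(\ad\theta(x))^lw=(1-\zeta)^l\theta(x)^lw$ for all $l$, which forces $w=0$ in a domain. By iteration we therefore make $z_{g_0}=0$ while keeping $\theta(z_1)\ne0$. After this is done for all $g_0\ne1$, the relation reads $z_1=0$. This contradiction proves \eqref{dich}.

The elements $g\in FH$ with $(g-1)A\subseteq K$ form a subgroup $\Gamma$. If $\Gamma$ meets both $H_i$ and $H_j$ non-trivially for some $0<|i-j|\le q$, then $(\varphi-1)A\subseteq K$ by Lemma~\ref{frob}(a). Otherwise $\Gamma\cap H_j=1$ for $q$ consecutive values of $j$. The same inclusion then follows from \eqref{dich} and Lemma~\ref{frob}(b).
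\end{proof}

\begin{proposition}\label{module}
Suppose also that $A$ is finite-dimensional and $\dim[A,F]\ge\frac1{15}\dim A$. Then $A$ has an ideal $B$ with $\dim B\ge\frac12\dim[A,F]$ such that $B^{e_1}V=0$ for some $(q,c,k)$-bounded $e_1$.
\end{proposition}

\begin{proof}
Let $A\ne0$ and put $\eta=2^{-k-1}\dim[A,F]$. Start with $Y=[A,F]$. As long as $\dim(Y+[Y,g])>\dim Y+\eta$ for some $g\in A$, replace $Y$ by $Y+[Y,g]$. There are at most $15\cdot2^{k+1}$ steps, and each at most doubles the width. We reach a subspace $Y_0\supseteq[A,F]$ of $k$-bounded width such that
$$\dim(Y_0+[Y_0,g])\le\dim Y_0+\eta\quad\text{for all }g\in A.$$

For $i=0,\dots,k-1$ choose $g_i\in A$ maximizing the rank of the map $Y_i\to A/Y_i$, $y\mapsto[y,g_i]$, and let $Y_{i+1}$ be its kernel. This rank is at most $\eta+\dim Y_0/Y_i$. By induction, $\dim Y_0/Y_i\le(2^i-1)\eta$. So the ideal $B$ generated by $Y_k$ has dimension at least $\frac12\dim[A,F]$.

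Let $Z_i$ be the smallest subspace containing $Y_i$ and invariant under $\ad g_0,\dots,\ad g_{k-1}$. Lemma~\ref{generic} gives $[Y_{i+1},A]\subseteq Y_i+[Y_i,g_i]\subseteq Z_i$. By the Jacobi identity the subspace $\{z\mid[z,A]\subseteq Z_i\}$ is invariant under all the $\ad g_l$. Hence $[Z_{i+1},A]\subseteq Z_i$. Since $A$ has class at most $k$, it follows that $B\subseteq Z_0$. Now $Z_0$ is a sum of at most $k^k$ subspaces $[Y_0,g_{i_1},\dots,g_{i_l}]$, so $B$ has $k$-bounded width. By Lemma~\ref{nil} there is a $(q,c,k)$-bounded $e$ such that $u^eV=0$ for all $u\in B$.

If $Z$ is the centre of $B$, then $Z^eV=0$ by polarization, and $B/Z$ acts on each factor $Z^iV/Z^{i+1}V$. Induction on the class shows that we can take $e_1=e^k$.
\end{proof}

\section{Main theorem}

\begin{proposition}\label{soluble}
If $L$ in Theorem~\ref{main} is soluble, then it has a characteristic nilpotent ideal of $(q,c)$-bounded class and of codimension at most $3m$.
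\end{proposition}

\begin{proof}
Let $I$ be a characteristic nilpotent ideal of class $b$ and of finite codimension $d>3m$. We construct a characteristic nilpotent ideal of $(q,c,b)$-bounded class and of codimension at most $89d/90$. This is sufficient: starting from the ideal of Proposition~\ref{linear}, we reach codimension at most $3m$ in a $(q,c)$-bounded number of steps.

Put $G=L/I$. Its nilradical $\mathfrak n$ is characteristic and contains $[G,G]$. Apply Lemma~\ref{nil} to the abelian algebra $G/\mathfrak n$ acting on $\bigoplus_i\gamma_i(\mathfrak n)/\gamma_{i+1}(\mathfrak n)$. Condition \eqref{mod} holds because fixed points of $H$ lift to $C_L(H)$. We find that all elements of $[G,F]$ are ad-nilpotent, so $[G,F]\subseteq\mathfrak n$. Since $\dim[G,F]\ge d-m$ and $d>3m$,
$$\dim\mathfrak n>2d/3,\qquad\dim C_{\mathfrak n}(F)<\tfrac13\dim\mathfrak n.$$

By Proposition~\ref{large}, $\mathfrak n$ has a characteristic ideal $A$ of class less than $10^6$ with $\dim A\ge\frac25\dim\mathfrak n$. Then
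$$\dim[A,F]\ge\bigl(\tfrac25-\tfrac13\bigr)\dim\mathfrak n=\tfrac1{15}\dim\mathfrak n.$$
Apply Proposition~\ref{module} to $A$ and $V=I/[I,I]$; again \eqref{mod} holds. We obtain an ideal $B$ of $A$ with $\dim B\ge d/45$ and $B^{e_1}V=0$, where $e_1$ is $(q,c)$-bounded.

Let $\widetilde A$ and $\widetilde B$ be the preimages of $A$ and $B$ in $L$. As in P.~Hall's nilpotency criterion, $\gamma_i(I)/\gamma_{i+1}(I)$ is a quotient of $V^{\otimes i}$ and is therefore annihilated by $B^{ie_1}$. Hence $\widetilde B$ is nilpotent of some $(q,c,b)$-bounded class $b'\ge1$.

A commutator in elements of $\widetilde A$ with more than $b'$ entries from the ideal $\widetilde B$ is zero. So Lemma~\ref{inv} applies to $\widetilde B\subseteq\widetilde A$ with $j=91b'$ and $s=90b'$. It gives a characteristic ideal of $\widetilde A$, and hence of $L$, of class less than $91b'$. Its codimension in $L$ is at most
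$$d-\dim A+\frac{91}{90}(\dim A-\dim B)\le d-\frac d{45}+\frac d{90}=\frac{89}{90}\,d.\qedhere$$
\end{proof}

\begin{lemma}\label{semisimple}
If $L$ in Theorem~\ref{main} is finite-dimensional and semisimple, then $\dim L\le(q+1)m$.
\end{lemma}

\begin{proof}
The subalgebra $C_L(H)$ is reductive in $L$ and nilpotent. So it is toral, and $\dim C_L(H)\le\rk L$. Since $H$ permutes the components $L_a$, $a\ne0$, in orbits of length $q$,
$$\dim L-m=q\dim C_{[L,F]}(H)\le q\rk L.$$
An inner automorphism of finite order fixes a Cartan subalgebra pointwise. So it suffices to show that $\varphi$ is inner, for then $\rk L\le m$.

Let $S$ be a simple ideal and $\Gamma$ its stabilizer in $FH$. If $\Gamma\cap H_j=1$, then the nilpotent algebra $C_L(H_j)$ contains a diagonal copy of $S$, which is impossible. Thus $F\le\Gamma$ by Lemma~\ref{frob}(a). Since $n$ is odd, $\varphi$ is inner on $S$ unless $S$ has type $D_4$ and $3$ divides $n$. In that case $q=2$, so $H\le\Gamma$. But the fixed points of an involution of $D_4$ have dimension at least $12$, whereas the rank is $4$. This contradicts the fact that $C_S(H)$ is toral.
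\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{linear}, $L$ has a characteristic nilpotent ideal of finite codimension. Let $R$ be the preimage of the soluble radical of the quotient. It is a characteristic soluble ideal, and $L/R$ is semisimple. Put $m_1=\dim C_R(F)$, so that $\dim C_{L/R}(F)=m-m_1$. Let $I$ be the ideal of $R$ given by Proposition~\ref{soluble}. It is characteristic in $L$ and has $(q,c)$-bounded class. By Lemma~\ref{semisimple}, and since $q\ge2$,
$$\dim L/I\le3m_1+(q+1)(m-m_1)\le(q+1)m.\qedhere$$
\end{proof}

\begin{example}\label{ex0}
Let $FH$ be any group as in Theorem~\ref{main}. It acts on $\C^q$ with $\varphi=\operatorname{diag}(\omega,\omega^r,\dots,\omega^{r^{q-1}})$ and with $h$ permuting the basis cyclically. Hence it acts on $\mathfrak{sl}_q$ by conjugation. The fixed points of $F$ are the traceless diagonal matrices. Those of $H$ are the traceless circulant matrices, which commute. The direct sum of $l$ copies of $\mathfrak{sl}_q$ has $c=1$, $m=l(q-1)$, and dimension $(q+1)m$. It has no non-zero nilpotent ideals.
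\end{example}

\begin{example}\label{exp}
Let $\F$ be algebraically closed of characteristic $p>0$, and let $q\ge2$. Choose a prime $\ell\ne p$ with $\ell\equiv1\pmod q$. Put $n=\ell^2$ and let $r$ have order $q$ modulo $n$. These data define a Frobenius group $FH$.

The Heisenberg algebra $\mathfrak h$ with basis $x_1,\dots,x_s,y_1,\dots,y_s,z$ acts on $O=\F[X_1,\dots,X_s]/(X_1^p,\dots,X_s^p)$ by $x_i=X_i$, $y_i=\partial/\partial X_i$, and $z=1$. Let $G=\mathfrak h_0\oplus\dots\oplus\mathfrak h_{q-1}$ be a sum of copies permuted cyclically by $h$. Give $x_i,y_i,z\in\mathfrak h_\alpha$ the degrees $r^\alpha\ell,-r^\alpha\ell,0$.

Let $\mathfrak h_0$ and $\mathfrak h_1$ act on the two factors of $O\otimes O^*$, and let the other copies act trivially. This $G$-module can be graded so that all degrees are congruent to $1$ modulo $\ell$. Let $U$ be the direct sum of infinitely many copies of it. Put
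$$L=G\ltimes(U\oplus hU\oplus\dots\oplus h^{q-1}U),$$
where $h^\alpha U$ is the twisted module with degrees multiplied by $r^\alpha$. Then $FH$ acts on $L$, and $\dim C_L(F)=q$.

We have $C_L(H)\cong\mathfrak h\ltimes U$, with $\mathfrak h$ acting diagonally. Here $z$ acts on $U$ as $1-1=0$, so the $x_i,y_i$ act as commuting operators with zero $p$th powers. Hence $C_L(H)$ is nilpotent.

A nilpotent subalgebra $S$ of finite codimension meets $U$ non-trivially. So it cannot contain $z\in\mathfrak h_0$, which acts on $U$ as the identity. Thus $S\cap\mathfrak h_0$ is abelian of dimension at most $s$, and $S$ has codimension at least $s+1$. Here $s$ is arbitrary, while $m$, $n$, and $q$ are fixed.
\end{example}

\section{Locally nilpotent torsion-free groups}

For these groups, \cite[Theorem~7.2]{MK} gives a nilpotent subgroup whose ``corank'' is bounded in terms of $n$, $q$, $c$, and the rank of $C_G(F)$. We obtain a characteristic subgroup and a bound involving only $C_G(F)$.

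\begin{theorem}
Let a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ of order $q$ act on a locally nilpotent torsion-free group $G$. Assume that $C_G(F)$ has finite Hirsch length $m$ and that $C_G(H)$ is nilpotent of class $c$. Then $G$ has a characteristic nilpotent subgroup $T$ of $(q,c)$-bounded class such that $G/T$ is torsion-free nilpotent of Hirsch length at most $3m$.
\end{theorem}

\begin{proof}
As in \cite[\S\,7]{MK}, identify the Mal'cev completion $\sqrt G$ with a locally nilpotent Lie algebra $L$ over $\mathbb Q$. Then $C_L(F)=\sqrt{C_G(F)}$ has dimension $m$, and $C_L(H)=\sqrt{C_G(H)}$ has class $c$. By Theorem~\ref{main}, $L$ has a nilpotent ideal of finite codimension. The quotient is nilpotent, so $L$ is soluble.

The second assertion of that theorem now gives a characteristic ideal $I$ of $(q,c)$-bounded class and of codimension at most $3m$. Put $T=G\cap I$. Automorphisms of $G$ extend to $L$, so $T$ is characteristic. Its class is at most that of $I$, and $G/T$ embeds in the torsion-free nilpotent group corresponding to $L/I$.
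\end{proof}

\end{document}
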